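\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\CH}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\PK}{\mathcal P_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title[Tur\'an inequalities on non-convex sets]{Tur\'an type inequalities of order $n$\\ on non-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an proved in 1939 that $\|p'\|\ge \frac n2\|p\|$ on the unit disk if the degree $n$ polynomial $p$ has all its zeros there. In the same year Er\H od asked which other domains behave in this way. All convex domains are known to admit an inequality of order $n$.

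We drop convexity. For an arbitrary plane continuum we determine the best constant in the order $n$ inequality, up to absolute factors, by a potential theoretic quantity. This gives a necessary and sufficient condition in Er\H od's problem. We use it to prove that a closed Jordan domain admits both Bernstein's and Tur\'an's inequalities with order $n$ if and only if its exterior \emph{and} interior conformal maps are bi-Lipschitz. In particular, Tur\'an's inequality can fail on a $C^1$ domain with continuous, positive equilibrium density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Direct and converse estimates of the derivative}

Let $K\subset\CC$ be a continuum of diameter $d>0$, and let $\|\cdot\|_K$ be the maximum norm on $K$. On the unit disk the Bernstein--Riesz inequality states that $\|p'\|\le n\|p\|$ for polynomials of degree $n$. We say that $K$ admits \emph{Bernstein's inequality} if
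\begin{equation}\label{B}
\|p'\|_K\le C_K\,n\,\|p\|_K\qquad(\deg p\le n,\ n\ge1).
\end{equation}
This property is decided outside $K$. Let $\Omega$ be the component of $\CH\setminus K$ containing $\infty$, and let $g$ be its Green function with pole at $\infty$. Green functions will always be extended by zero. It is well known that \eqref{B} is equivalent to
\begin{equation}\label{Lip}
g(z)\le C\dist(z,K).
\end{equation}
Indeed, iterating \eqref{B} in Taylor's formula gives $|p(z)|\le e^{C_Kn\dist(z,K)}\|p\|_K$, and hence \eqref{Lip}. The converse follows from the Bernstein--Walsh lemma and Cauchy's estimate. For Szeg\H o's theorem on domains with corners and for later work we refer to the survey \cite{KNT}.

A lower estimate needs a restriction on the zeros. Write $\PK$ for the polynomials of degree exactly $n$ which vanish only in $K$, and put
$$
M_n(K):=\inf_{p\in\PK}\frac{\|p'\|_K}{\|p\|_K},\qquad
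\tau(K):=\inf_{n\ge1}\frac{M_n(K)}n .
$$

\begin{othm}[Tur\'an \cite{Tur}]\label{thA}
For the closed unit disk $M_n=n/2$. For $[-1,1]$ the order of $M_n$ is $\sqrt n$.
\end{othm}

We say that $K$ admits \emph{Tur\'an's inequality} if $\tau(K)>0$. Er\H od \cite[p.~74]{Er} asked to which domains Tur\'an's treatment of the disk extends. We read this, as is customary, as the problem of describing the sets with $\tau(K)>0$. Er\H od obtained order $n$ for ellipses and for a class of piecewise smooth convex domains. Levenberg and Poletsky \cite{LP} proved $M_n(K)\ge\sqrt n/(20d)$ for every convex $K$. The convex case was completed in 2006.

\begin{othm}[Hal\'asz--R\'ev\'esz \cite{Rev}]\label{thB}
If $K$ is convex and has minimal width $w$, then $\tau(K)\ge0.0003\,w/d^2$.
\end{othm}

Komarov \cite{Kom} showed that on convex sets $M_n(K)$ is comparable to $wn/d^2+\sqrt n/d$. The proof of Theorem \ref{thB} works at a point $\ze$ where $|p|$ is maximal. A supporting line at $\ze$ makes all zeros contribute with the same sign to the normal derivative of $\log|p|$. Zeros close to this line contribute little, and they are handled by comparing $|p(\ze)|$ with the values of $|p|$ on a tilted normal chord. A general set has neither supporting lines nor chords. We will replace the chord by a measure on $K$, found by a minimax argument, and show that in this form the method succeeds whenever $\tau(K)>0$.

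\subsection{The results}

Let $D(a,r)$ be the open disk with center $a$ and radius $r$. For $\ze\in\partial\Omega$ and $t>0$, a \emph{$(\ze,t)$-barrier} is a subharmonic function on $\CH\setminus\oD(\ze,t)$ which is nonnegative at the points of $K$ and harmonic at all other points, including $\infty$. Define
$$
\gamma(\ze,t):=\sup\{-V(\infty):\ V\text{ is a $(\ze,t)$-barrier},\ V\le1\}.
$$
For the unit disk and $\ze=1$, the function $(1-|w|^2)/|1-w|^2$ shows that $\gamma(1,t)\ge t/2$.

\begin{theorem}\label{th1}
There are absolute constants $c,C>0$ such that for every continuum $K$
$$
c\,\tau(K)\le\inf_{\ze\in\partial\Omega}\ \limsup_{t\to0}\frac{\gamma(\ze,t)}t\le C\,\tau(K).
$$
\end{theorem}

From this criterion we obtain an explicit description of the Jordan domains on which, as on the disk, both the direct and the converse inequality have order $n$. For a bounded Jordan domain $G$ with boundary $\Gamma$, let $\ff:\DD\to G$ and $\Psi:\{|\eta|>1\}\to\Omega$ be conformal maps with $\Psi(\infty)=\infty$. Here $\DD:=D(0,1)$ and $\TT:=\partial\DD$.

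\begin{theorem}\label{th2}
A closed Jordan domain $K=\overline G$ admits both Bernstein's and Tur\'an's inequalities if and only if both $\ff$ and $\Psi$ are bi-Lipschitz.
\end{theorem}

No regularity of $\Gamma$, not even rectifiability, is assumed. The condition on $\ff$ cannot be omitted.

\begin{corollary}\label{cor}
There is a closed Jordan domain $K$ such that $\Psi'$ is continuous and nonzero on $\{|\eta|\ge1\}$, but $\tau(K)=0$.
\end{corollary}

\section{Technical preparations from potential theory}

We write $U^\mu(z):=\int\log|z-w|\,d\mu(w)$, and $|\mu|$ for the mass of a positive measure $\mu$. Once a center is fixed, $N(\rho,s)$ and $A(\rho,s)$ denote the maximum and the mean of $s$ on the circle of radius $\rho$. We put $s^\pm:=\max(\pm s,0)$.

\begin{lemma}[Carleman, Tsuji]\label{Tsuji}
Let $s\ge0$ be subharmonic near a closed disk of radius $R$. Let $\theta(\rho)$ be the angular measure of $\{s>0\}$ on the concentric circle of radius $\rho$, with $\theta(\rho):=\infty$ if $s$ has no zero on that circle. Then, with an absolute constant $C$,
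$$
N(r,s)\le C\,N(R,s)\exp\Big(-\pi\int_{2r}^{R/2}\frac{d\rho}{\rho\,\theta(\rho)}\Big)\qquad(4r\le R).
$$
\end{lemma}

See \cite[Theorem III.67]{Tsu} or \cite[\S8.1]{Hay}. (Tsuji's statement concerns harmonic measure. Apply it in the complements of compact sets exhausting the open set $\{s<\ve\}$, and let $\ve\to0$.) We need two consequences, valid for all $r\le R$. If $s$ has a zero on every circle with $r<\rho<R$, then
\begin{equation}\label{half}
N(r,s)\le C(r/R)^{1/2}N(R,s).
\end{equation}
If $s_1,s_2\ge0$ are subharmonic and $s_1s_2=0$, then
\begin{equation}\label{prod}
N(r,s_1)N(r,s_2)\le C(r/R)^2N(R,s_1)N(R,s_2).
\end{equation}
Estimate \eqref{prod} goes back to Beurling, and it was used in \cite{BCGJ} to compare the two sides of a curve. By inversion, all three estimates hold for functions subharmonic outside a disk, including at $\infty$, with $N(r,\cdot)$ and $N(R,\cdot)$ interchanged.

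If $s\ge0$ is subharmonic with Riesz measure $\nu$, then Jensen's formula about $a$ gives
\begin{equation}\label{Jensen}
\nu(\oD(a,\rho))\le2N(2\rho,s).
\end{equation}
We apply this to Green functions, whose Riesz measure away from the pole is harmonic measure. We also use the following case of the Poisson--Jensen formula.

\begin{lemma}[{see \cite[Theorem 4.5.1]{Ran}}]\label{PJ}
Let $D\subset\CH$ be a simply connected domain with $\overline D\ne\CH$. If $V$ is subharmonic near $\overline D$ and harmonic in $D$, then $V(w)$ is the integral of $V|_{\partial D}$ against the harmonic measure of $D$ at $w$.
\end{lemma}

A \emph{chord-arc curve} is a bi-Lipschitz image of $\TT$. Let $\omega(z,\cdot)$ be the harmonic measure of $G$ at $z$, and let $\Delta(\ze,r):=\Gamma\cap D(\ze,r)$. Domains bounded by chord-arc curves are non-tangentially accessible, so the following applies.

\begin{lemma}[{Jerison--Kenig \cite[\S4]{JK}}]\label{NTA}
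Let $\Gamma$ be a chord-arc curve, $a\in G$ and $\ve>0$. There are $C,r_0>0$ such that for $\ze\in\Gamma$ and $0<r\le R\le r_0$:
\begin{enumerate}
\item[(a)] $\omega(z,\Delta(\ze,2r))\ge1/C$ for $z\in G\cap\oD(\ze,r)$;
\item[(b)] $\omega(a,\Delta(\ze,2r))\le C\,\omega(a,\Delta(\ze,r))$;
\item[(c)] $\omega(w,\Delta(\ze,r))\le C\,\omega(a,\Delta(\ze,r))/\omega(a,\Delta(\ze,R))$ for $w\in G\cap\oD(\ze,2R)$ with $\dist(w,\Gamma)\ge\ve R$.
\end{enumerate}
\end{lemma}

\section{General continua}

In this section $\tau:=\tau(K)$, and $c,C$ are absolute constants. A linear polynomial shows that $\tau\le1/d$.

\subsection{Tur\'an's inequality for potentials}

\begin{lemma}\label{pot}
Let $\mu$ be a positive measure on a compact set $F\subset K$. Suppose that no maximum point of $U^\mu|_K$ lies in $F$. Then $|\nabla U^\mu|\ge\tau|\mu|$ at one of these maximum points.
\end{lemma}

\begin{proof}
We may assume $\tau>0$ and $|\mu|=1$. Let $p\in\PK$ with $\|p\|_K=1$. Applying the definition of $\tau$ to $p^k$, we find a point of $K$ where $|p'||p|^{k-1}\ge\tau n$. Letting $k\to\infty$, we get a point where $|p|=1$ and $|p'|\ge\tau n$.

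Choose monic $p_n\in\mathcal P_n(F)$ whose normalized zero counting measures tend weakly to $\mu$, and put $u_n:=\frac1n\log|p_n|$. We have just seen that $u_n|_K$ has a maximum point $z_n$ with $|\nabla u_n(z_n)|\ge\tau$. Along a subsequence $z_n\to z$. Upper semicontinuity of the logarithmic kernel gives $\limsup u_n(z_n)\le U^\mu(z)$. Off $F$, the functions $u_n$ converge to $U^\mu$ locally uniformly, together with their gradients. Comparison with a maximum point of $U^\mu$ shows that $z$ is also a maximum point. Thus $z\notin F$ and $|\nabla U^\mu(z)|\ge\tau$.
\end{proof}

\subsection{The key estimate on a single scale}

Fix $\ze\in\partial\Omega$, say $\ze=0$, and put $m(r):=N(r,g)$. Let $B\ge4$ be an absolute constant, to be chosen below. We call $t\in(0,d/(2B)]$ \emph{regular} if
$$
m(Bt)\le4B\,m(t/2).
$$

Let $F$ be the union of those components of $K\setminus D(0,t)$ which meet $\{|z|\ge2t\}$. The set $F$ is compact, since Hausdorff limits of continua are continua. Also $K\setminus F\subset D(0,2t)$. As $K$ is connected, each component of $F$ meets the circle $|z|=t$, and so has diameter at least $t$. For the same reason $F$ meets all circles $|z|=\rho$ with $t\le\rho\le d/2$. Put
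$$
L:=K\cup\oD(0,3t),\qquad \ell(z):=1+\log^+(|z|/t).
$$

\begin{lemma}\label{key}
If $t$ is regular, then $m(Bt)\ge c\tau t$. Moreover, every probability measure $\mu$ on $F$ satisfies
\begin{equation}\label{keyineq}
\max_{z\in L}\frac1{\ell(z)}\int\log\Big|1-\frac zw\Big|\,d\mu(w)\ge c\tau t.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} The unbounded component of $\CH\setminus F$ contains $\Omega\cup D(0,t)$. Let $g_F$ and $G_F$ be its Green functions with poles at $\infty$ and $0$. Since $g_F\ge g\ge0$, we have
$$
g_F(0)\ge A(t,g)\ge m(t/2)/3 .
$$
The maximum principle gives $g_F\le g+\max_Kg_F\le g+N(3t,g_F)$. By \eqref{half} we can fix $B$ so large that $N(3t,g_F)\le\frac12N(Bt,g_F)$. Consequently
\begin{equation}\label{gF}
N(3t,g_F)\le m(Bt)\le12B\,g_F(0).
\end{equation}

{\bf 2.} We construct a potential with a peak near $0$. The image of a component of $F$ under $1/z$ is a continuum in $\oD(0,1/t)$ of diameter at least $1/(2t)$. Its capacity is thus at least $1/(8t)$. Therefore
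\begin{equation}\label{GF}
\log^+(t/|z|)\le G_F(z)\le\log\big(8(1+t/|z|)\big).
\end{equation}
On $|z|=t/2$ we have $G_F<4$ and, by Harnack's inequality, $g_F\ge g_F(0)/3$. So $12g_F/g_F(0)-G_F$ is nonnegative for $|z|\ge t/2$. There it is also continuous, zero on $F$ and harmonic off $F$, and hence subharmonic. It follows that
$$
q(z):=12\,\frac{g_F(z)}{g_F(0)}-G_F(z)-\log\frac{|z|}t
$$
is subharmonic in $\CC$ and harmonic off $F$. Up to an additive constant, it is the potential of a positive measure on $F$ of mass $12/g_F(0)-1$. By \eqref{GF},
\begin{equation}\label{q}
q(0)\ge9,\qquad q+\ell\le1+12g_F/g_F(0).
\end{equation}

{\bf 3.} Let $\mu$ be zero or a probability measure on $F$, and put $u(z):=\int\log|1-z/w|\,d\mu(w)$. Suppose that $u\le\ve\ell$ on $L$, where $\ve>0$, and consider $h:=u+\ve q$. By \eqref{q},
$$
h(0)\ge9\ve,\qquad h\le\ve\big(1+12g_F/g_F(0)\big)\quad\text{on }L .
$$
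Hence every maximum point $z$ of $h|_K$ satisfies $g_F(z)\ge\frac23g_F(0)$. In particular, $z\in K\setminus F\subset D(0,2t)$.

Let $x\in F$ be nearest to $z$. Every circle about $x$ of radius at most $t/2$ meets $F$. If $|z-x|\le t/2$, then \eqref{half} and \eqref{gF} give $g_F(z)\le C(|z-x|/t)^{1/2}g_F(0)$. So in all cases $\dist(z,F)\ge ct$, where we may take $c<1$.

In $D(z,ct)$ the function $h$ is harmonic and, by \eqref{gF}, at most $C\ve$. Since $h(z)\ge0$, we get $|\nabla h(z)|\le C\ve/t$. Lemma \ref{pot} now yields
$$
\tau\Big(|\mu|+\ve\Big(\frac{12}{g_F(0)}-1\Big)\Big)\le\frac{C\ve}t .
$$
For $|\mu|=1$ this gives $\ve\ge c\tau t$, which is \eqref{keyineq}. For $\mu=0$ and $\ve=1$ it gives $g_F(0)\ge c\tau t$, because $\tau\le1/t$. The first assertion then follows from \eqref{gF}.
\end{proof}

\begin{lemma}\label{reg}
For every $\ze\in\partial\Omega$ and $r\le d/2$ we have $m(r)\ge c\tau r$. If $\tau>0$, then every $\ze\in\partial\Omega$ has arbitrarily small regular radii.
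\end{lemma}

\begin{proof}
First assume that $\liminf_{r\to0}m(r)/r>0$. Let $t\le d/(2B)$ and $t_j:=t(2B)^{-j}$. If none of $t_0,\dots,t_{j-1}$ is regular, then $m(Bt)/t\ge2^jm(Bt_j)/t_j$. So some $t_j$ is regular. Applying Lemma \ref{key} to the first one gives $m(Bt)\ge c\tau t$.

By Harnack's inequality, our assumption holds if $\ze$ lies on the boundary of a disk contained in $\Omega$. Such points are dense in $\partial\Omega$, and $m(r)$ is continuous in $\ze$. This proves the first assertion. If $\tau>0$, it shows in turn that the assumption holds at every $\ze$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

{\bf 1.} For the left inequality we may assume $\tau>0$. Let $t$ be regular at $\ze=0$. The kernel $k(z,w):=\log|1-z/w|/\ell(z)$ is bounded above on $L\times F$, and its truncations $k_j:=\max(k,-j)$ are continuous. By \eqref{keyineq} and the minimax theorem, there are probability measures $\sigma_j$ on $L$ with $\int k_j(z,w)\,d\sigma_j(z)\ge c\tau t$ for all $w\in F$. A weak limit point $\sigma$ satisfies this inequality for every $k_j$. By monotone convergence,
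$$
W(w):=\int k(z,w)\,d\sigma(z)\ge c\tau t\qquad(w\in F).
$$
The function $W$ is subharmonic on $\CH\setminus\{0\}$, harmonic off $L$, and zero at $\infty$. For $|w|\ge t$ we have $W(w)\le1$, since $\log(1+|z|/t)\le\ell(z)$. Thus $W-c\tau t$ is a $(0,3t)$-barrier, and $\gamma(0,3t)\ge c\tau t$. By Lemma \ref{reg}, $t$ can be taken arbitrarily small.

{\bf 2.} For the right inequality let $p\in\PK$ have zeros $z_j$ and norm $1$. The norm is attained at a point of $\partial\Omega$, say at $0$. Put $u:=\log|p|$, and let $t$ be so small that all $|z_j|>3t$. Let $V\le1$ be a $(0,t)$-barrier with $\beta:=-V(\infty)>0$, and put $W:=V+\beta$. Then $A(\rho,W)\ge W(\infty)=0$, so $A(\rho,|W|)\le2(1+\beta)$ for $\rho>t$.

Take a smooth $\chi\ge0$ which is $0$ on $D(0,2t)$ and $1$ outside $D(0,3t)$, with $|\nabla\chi|\le C/t$ and $|\Delta\chi|\le C/t^2$. The positive measure $\Delta W$ is carried by $K$, where $u\le0$. Hence Green's formula gives
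$$
0\ge\int\chi u\,\Delta W=2\pi\sum_{j=1}^nW(z_j)+\iint W\,(2\nabla\chi\cdot\nabla u+u\Delta\chi)\,dx\,dy .
$$
The formula is justified by mollifying $W$. There is no contribution from infinity, as $W=O(|w|^{-1})$ and $\nabla W=O(|w|^{-2})$.

Now $W(z_j)\ge\beta$. On $D(0,3t)$ both $|\nabla u|$ and $|u|/(3t)$ are at most $|p'(0)|+o(1)$ as $t\to0$. Therefore
$$
n\beta\le Ct(1+\beta)\big(|p'(0)|+o(1)\big).
$$
This yields $\limsup_{t\to0}\gamma(0,t)/t\le C\|p'\|_K/n$. It remains to take the infimum over $p$ and $n$. \qed

\section{Jordan domains admitting both inequalities}\label{sec4}

Throughout this section $K=\overline G$ is a closed Jordan domain with $d=1$ which satisfies \eqref{Lip} and $\tau(K)>0$. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $K$, but not on the points and radii involved. Put $\delta(z):=\dist(z,\Gamma)$ and $\Phi:=\Psi^{-1}$. By Carath\'eodory's theorem, $\ff$ and $\Psi$ extend to homeomorphisms of the closures. We write
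$$
P(\eta,\xi):=\frac{|\eta|^2-1}{|\eta-\xi|^2},\qquad P[\lambda](\eta):=\int_\TT P(\eta,\xi)\,d\lambda(\xi).
$$

\subsection{A barrier with a single singular point}

\begin{lemma}\label{neg}
Let $V$ be a $(\ze,t)$-barrier with $V(\infty)=-1$. Then $V^-$ is subharmonic, and on circles about $\ze$
$$
1/\rho\lesssim N(2\rho,V^-)\le3A(\rho,V^+)+3\qquad(\rho>t).
$$
In particular, there is a constant $\rho_0>0$ such that $A(\rho,V^+)\gtrsim1/\rho$ for $t<\rho\le\rho_0$.
\end{lemma}

\begin{proof}
At a point in the support of the Riesz measure of $V$, the lower limit of $V$ equals its lower limit along this support \cite[Theorem 3.1.3]{Ran}. It is therefore nonnegative. So $V^-$ is continuous, zero on $K$ and subharmonic off $K$. Hence it is subharmonic. Poisson's formula and $A(\rho,V)\ge V(\infty)$ give
$$
N(2\rho,V^-)\le3A(\rho,V^-)\le3A(\rho,V^+)+3 .
$$

Let $\Omega_r$ be the unbounded component of $\CH\setminus(K\cup\oD(\ze,r))$, and let $\omega_r$ be its harmonic measure. Its Green function is at most $g$. So \eqref{Jensen} and \eqref{Lip} imply
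\begin{equation}\label{omr}
\omega_r(\infty,\oD(\ze,r))\lesssim r .
\end{equation}
Taking $r=2\rho$, we obtain $1=V^-(\infty)\lesssim\rho\,N(2\rho,V^-)$.
\end{proof}

\begin{lemma}\label{pole}
For every $\ze=\Psi(\eta_0)\in\Gamma$ there is a function $V$ on $\CH\setminus\{\ze\}$ which is a $(\ze,t)$-barrier for all $t>0$ and satisfies
\begin{equation}\label{size}
V(\infty)=-1,\qquad |V(w)|\lesssim1+1/|w-\ze| .
\end{equation}
The positive measure $d\nu(\xi):=V(\Psi(\xi))\,|d\xi|/2\pi$ on $\TT$ has $|\nu|\lesssim1$, and
\begin{equation}\label{rep}
V\circ\Psi=P[\nu]-(1+|\nu|)\,P(\cdot,\eta_0).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} By Theorem \ref{th1}, for a sequence $t\to0$ there are $(\ze,t)$-barriers $V_t\lesssim1/t$ with $V_t(\infty)=-1$. Lemma \ref{neg} gives $N(4t,V_t^-)\lesssim1/t$. The exterior form of \eqref{prod} then yields
$$
N(\rho,V_t^+)N(\rho,V_t^-)\lesssim\rho^{-2}\qquad(\rho\ge4t).
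$$
By Lemma \ref{neg}, $N(\rho,V_t^-)\gtrsim1/\rho$. Hence $N(\rho,V_t^+)\lesssim1/\rho$, and by the same lemma $N(2\rho,V_t^-)\lesssim1+1/\rho$.

So a subsequence of $V_t$ converges in $L^1_{\rm loc}(\CH\setminus\{\ze\})$ to a subharmonic function $V$ with $V\ge\limsup V_t$. The convergence is locally uniform in $\Omega$. Thus $V$ is a barrier satisfying \eqref{size}.

{\bf 2.} Apply Lemma \ref{PJ} in $\Omega_r$. By \eqref{size}, the integral over $\partial\Omega_r\cap\oD(\ze,r)$ has modulus at most
$$
h_r(w):=Cr^{-1}\omega_r(w,\oD(\ze,r)),
$$
and $h_r(\infty)\lesssim1$ by \eqref{omr}. The rest of the boundary lies on $\Gamma$, where $V\ge0$. As $r\downarrow0$, the integral over this part increases to $P[\nu](\Phi(w))$. Taking $w=\infty$ gives $|\nu|\lesssim1$.

The positive harmonic functions $h_r\circ\Psi$ vanish on $\TT$ outside arcs shrinking to $\eta_0$. By Harnack's inequality and reflection, a subsequence converges to a nonnegative harmonic function vanishing on $\TT\setminus\{\eta_0\}$. This limit is a multiple of $P(\cdot,\eta_0)$, and it dominates $|V\circ\Psi-P[\nu]|$. So $V\circ\Psi-P[\nu]$ is also a multiple of $P(\cdot,\eta_0)$. The value at $\infty$ determines the factor.
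\end{proof}

\subsection{The exterior map is bi-Lipschitz}

\begin{lemma}\label{der}
We have $|\Psi'|\asymp1$.
\end{lemma}

\begin{proof}
Since $|\nabla g|\le2g/\delta\lesssim1$, the derivative $\Phi'$ is bounded near $\Gamma$. For the opposite bound let $\eta_0\in\TT$ and $r>1$. The kernel $P(r\eta_0,\xi)$ is largest at $\xi=\eta_0$. Hence \eqref{rep} and \eqref{size} give
$$
\frac{r+1}{r-1}\le-V(\Psi(r\eta_0))\lesssim1+\frac1{\delta(\Psi(r\eta_0))}.
$$
So $\delta(\Psi(\eta))\lesssim|\eta|-1$ near $\TT$, and Koebe's theorem bounds $|\Psi'|$ there. The maximum principle for $\Psi'$ and $1/\Psi'$ finishes the proof.
\end{proof}

Thus $\Psi$ is Lipschitz. We still have to exclude narrow necks of $G$. For this we need to know that, on most scales, a barrier is negative in a whole sector. For a finite positive measure $\nu$ on $\TT$ and $\eta_0\in\TT$, put
$$
E(x):=\int_\TT\min\Big(\frac{|\xi-\eta_0|}x,\frac x{|\xi-\eta_0|}\Big)\,d\nu(\xi).
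$$
Clearly
\begin{equation}\label{E}
\int_0^\infty E(x)\,\frac{dx}x\le2|\nu|,\qquad E(x')\le\max\Big(\frac x{x'},\frac{x'}x\Big)E(x).
\end{equation}

\begin{lemma}\label{cone}
Let $I:=\TT\cap D(\eta_0,x_0)$. Let $\lambda$ be a real measure on $\TT$ with $\lambda(I)\le-1/2$, such that $\lambda=\nu$ on $I\setminus\{\eta_0\}$ and $\lambda\le\nu$ off $I$. For each $\ve>0$ there is $c_\ve>0$, depending only on $\ve$, such that $P[\lambda](\eta)<0$ whenever
$$
0<x:=|\eta-\eta_0|\le x_0,\qquad|\eta|-1\ge\ve x,\qquad E(x)\le c_\ve .
$$
\end{lemma}

\begin{proof}
Put $y:=|\xi-\eta_0|$ and $Q(\xi):=P(\eta,\xi)/P(\eta,\eta_0)=x^2/|\eta-\xi|^2$. We have $|\eta-\xi|\ge\ve x$, $\big||\eta-\xi|-x\big|\le y$ and $y\le(1+1/\ve)|\eta-\xi|$. These give $Q-1\le C_\ve y/x$ and $Q\le C_\ve x^2/y^2$. Since $y\ge x$ off $I$, we conclude that
$$
\frac{P[\lambda](\eta)}{P(\eta,\eta_0)}\le\lambda(I)+\int_I(Q-1)\,d\nu+\int_{\TT\setminus I}Q\,d\nu\le-\frac12+C_\ve E(x).\qedhere
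$$
\end{proof}

\begin{lemma}\label{neck}
The map $\Psi$ is bi-Lipschitz. In particular, $\Gamma$ is a chord-arc curve.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\eta_1\ne\eta_2$ lie on $\TT$. Put $z_j:=\Psi(\eta_j)$, $l:=|\eta_1-\eta_2|$ and $r:=2|z_1-z_2|$. It suffices to prove $l\lesssim r$. Indeed, any segment joining two points of $\Omega$ either lies in $\Omega$ or can be cut at its first and last points on $\Gamma$, and then Lemma \ref{der} shows that $\Phi$ is Lipschitz. Put $R:=c_1l$, with a small constant $c_1$. We may assume $R\ge4r$. All circles below are centered at $z_1$.

Let $V_j$ and $\nu_j$ be given by Lemma \ref{pole} at $z_j$. By \eqref{rep}, $V_j\circ\Psi=P[\lambda_j]$, where $\lambda_j$ has total mass $-1$ and equals $\nu_j$ off $\eta_j$. The arcs $I_j:=\TT\cap D(\eta_j,l/2)$ are disjoint, and
$$
\lambda_1(I_1)<0\le\lambda_1(I_2),\qquad\lambda_2(I_2)<0\le\lambda_2(I_1).
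$$
So some convex combination $\lambda$ of $\lambda_1$ and $\lambda_2$ has $\lambda(I_1)=\lambda(I_2)$. This common value is at most $-1/2$, because $\lambda\ge0$ off the two arcs. Let $W$ and $\nu$ be the same convex combination of the $V_j$ and of the $\nu_j$. By \eqref{size} and Lemma \ref{neg},
\begin{equation}\label{s0}
N(\rho,W^+)\asymp\rho^{-1}\qquad(r\le\rho\le R).
\end{equation}

{\bf 2.} Consider the disjoint sets
$$
S_j:=\{\Psi(\eta_je^v):\ |\arg v|<\pi/3,\ 0<|v|<l/8\}\qquad(j=1,2).
$$
For $w=\Psi(\eta_je^v)\in S_j$ we have $|w-z_j|\asymp|v|$. The upper bound comes from Lemma \ref{der}, and the lower bound from \eqref{Lip}, as $g(w)=\Re v\ge|v|/2$. Define
$$
s_j(w):=\Re\big(v^{-3/2}-(8/l)^3v^{3/2}\big)\quad\text{on }S_j,\qquad s_j:=0\quad\text{elsewhere}.
$$
Then $s_j$ is positive on $S_j$ and subharmonic on $\CH\setminus\{z_j\}$. If $c_1$ is small, the curve $\Psi(\eta_je^v)$, $0<v\le l/16$, crosses every circle of radius $\rho\in[r,R]$. Therefore
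\begin{equation}\label{s12}
N(\rho,s_j)\asymp\rho^{-3/2}\qquad(r\le\rho\le R).
\end{equation}

{\bf 3.} Apply Lemma \ref{cone} at $\eta_1$ and $\eta_2$, with $x_0=l/2$ and $\ve=1/3$. Together with \eqref{E}, it shows that $W<0$ where the circle of radius $\rho\in[r,R]$ meets $S_1\cup S_2$, except for a set of $\rho$ of bounded logarithmic measure.

On the remaining circles, the sets where $W^+$, $s_1$ and $s_2$ are positive are nonempty and pairwise disjoint. Their angular measures therefore satisfy $\sum\theta_i\le2\pi$, and so $\sum\pi/\theta_i\ge9/2$. Multiply the three estimates given by the exterior form of Lemma \ref{Tsuji}. In view of \eqref{s0} and \eqref{s12}, the result is
$$
R^{-4}\lesssim r^{-4}(r/R)^{9/2}.
$$
Hence $R\lesssim r$.
\end{proof}

\subsection{The interior map is bi-Lipschitz}

\begin{lemma}\label{inner}
The map $\ff$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
{\bf 1.} Let $w\in G$, and let $G_w$ be the Green function of $G$ with pole at $w$. By inversion, as in \eqref{GF}, we have $G_w(z)\le\log\big(4(1+\delta(w)/|z-w|)\big)$. So $G_w\lesssim1$ on $\oD(x,\delta(w)/2)$ for each $x\in\Gamma$. On circles about $x$ we have $N(\rho,g)\asymp\rho$ for $\rho\le1/2$, by Lemma \ref{reg} and \eqref{Lip}. Applying \eqref{prod} to $G_w$ and $g$ gives $N(\rho,G_w)\lesssim\rho/\delta(w)$ for $\rho\le\delta(w)/2$. By \eqref{Jensen} and a covering argument,
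\begin{equation}\label{dens}
\omega(w,dx)\lesssim|dx|/\delta(w).
\end{equation}

Put $a:=\ff(0)$, fix $\ze\in\Gamma$, and let $b(r):=\omega(a,\Delta(\ze,r))/r$. Our aim is $b(r)\gtrsim1$. Take $V$ and $\nu$ from Lemma \ref{pole}, and let $E$ correspond to $\nu$ and $\eta_0=\Phi(\ze)$. All radii below are smaller than a fixed small constant $r_1$.

{\bf 2.} On circles about $\ze$ we have $A(\rho,V^+)\gtrsim1/\rho$ and $V\lesssim1/\rho$. Hence there is $c_2>0$ such that $V\ge c_2/R$ on a subset of the annulus $R\le|w-\ze|\le2R$ of area at least $c_2R^2$. Since $\Gamma$ is chord-arc, the points of this annulus with $\delta(w)<\ve R$ occupy an area $\lesssim\ve R^2$. So for a fixed small $\ve>0$ the annulus contains a point $w$ with
\begin{equation}\label{w}
V(w)\ge c_2/R,\qquad\delta(w)\ge\ve R .
\end{equation}
If $E(R)$ is small enough, then $w\in G$. Otherwise Lemma \ref{neck} would give $|\Phi(w)|-1\asymp|\Phi(w)-\eta_0|\asymp R$, and Lemma \ref{cone} with $I=\TT$ would give $V(w)<0$.

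{\bf 3.} We claim that there is $\kappa>0$ such that, for $r<\rho$,
\begin{equation}\label{block}
\int_r^\rho E(x)\,\frac{dx}x\le\kappa\qquad\Longrightarrow\qquad b(r)\gtrsim b(\rho).
\end{equation}
Put $R:=\rho/H$. By \eqref{size} we can fix the constant $H\ge4$ so that $N(\rho,V^+)\le c_2/(3R)$. If $r\ge R/4$, the claim follows from Lemma \ref{NTA}(b).

Let $r<R/4$. By \eqref{E} and Lemma \ref{neck}, the hypothesis of \eqref{block} implies
$$
E(R)\lesssim\kappa,\qquad\int_{\Gamma'}V(x)\,|dx|\lesssim\kappa,\quad\text{where }\ \Gamma':=\Gamma\cap\{r\le|x-\ze|\le\rho\}.
$$
So for small $\kappa$ there is $w\in G$ as in \eqref{w}. Estimate $V(w)$ by its boundary values on the component of $G\cap\{r<|z-\ze|<\rho\}$ containing $w$. On the inner circle we use \eqref{size} and Lemma \ref{NTA}(a). This gives
$$
\frac{c_2}R\le V(w)\le\frac{c_2}{3R}+\int_{\Gamma'}V(x)\,\omega(w,dx)+\frac Cr\,\omega(w,\Delta(\ze,2r)).
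$$
By \eqref{dens}, the integral is at most $c_2/(3R)$ once $\kappa$ is small. Then $\omega(w,\Delta(\ze,2r))\gtrsim r/R$. Lemma \ref{NTA}(c) turns this into $b(2r)\gtrsim b(R)$, and Lemma \ref{NTA}(b) gives \eqref{block}.

{\bf 4.} By \eqref{E}, every interval $[r,r_1]$ splits into at most $1+2|\nu|/\kappa\lesssim1$ intervals to which \eqref{block} applies. Therefore $b(r)\gtrsim b(r_1)\gtrsim1$.

Together with \eqref{dens}, this shows that $\omega(a,\cdot)$ is comparable to arc length. So $|\ff'|\asymp1$ almost everywhere on $\TT$, and $\ff|_\TT$ is bi-Lipschitz. A chord-arc domain is a Smirnov domain, that is, $\log|\ff'|$ is the Poisson integral of its boundary values \cite[Chapter 7]{Pom}. Hence $|\ff'|\asymp1$ in $\DD$. Cutting segments at $\Gamma$, as in Lemma \ref{neck}, completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{th2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th2}]
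Necessity is the content of Lemmas \ref{neck} and \ref{inner}. Conversely, let $\ff$ and $\Psi$ be bi-Lipschitz. Then $g=\log|\Phi|$ satisfies \eqref{Lip}, so \eqref{B} holds.

Let $p\in\PK$ and $\|p\|_K=|p(\ze)|=1$, where $\ze=\ff(\xi_0)=\Psi(\eta_0)$. Put $f:=-\log|p|$, which is nonnegative on $K$, and
$$
J_i:=\frac1\pi\int_\TT\frac{f(\ff(\xi))}{|\xi-\xi_0|^2}\,|d\xi|,\qquad
J_e:=\frac1\pi\int_\TT\frac{f(\Psi(\xi))}{|\xi-\eta_0|^2}\,|d\xi| .
$$
Since $\Phi\circ\ff$ is bi-Lipschitz on $\TT$, we have $J_e\asymp J_i$.

The superharmonic function $f\circ\ff$ dominates the Poisson integral of its boundary values. By Fatou's lemma,
$$
J_i\le\liminf_{r\uparrow1}\frac{f(\ff(r\xi_0))}{1-r}\lesssim|p'(\ze)| .
$$
Outside $K$ there are no zeros. Apply Lemma \ref{PJ} to $\log|p(w)/(w-a)^n|$, where $a\in G$, and note that $\log|w-a|-g(w)$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. For $r>1$ we obtain
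$$
n\log r=-f(\Psi(r\eta_0))+\frac1{2\pi}\int_\TT P(r\eta_0,\xi)f(\Psi(\xi))\,|d\xi| .
$$
Divide by $r-1$ and let $r\downarrow1$, using $|r\eta_0-\xi|\ge|\eta_0-\xi|$. This gives $n\le C|p'(\ze)|+J_e\lesssim|p'(\ze)|$. Hence $\tau(K)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On the strip $S:=\{|\Im s|\le\pi/2\}$ consider the odd function $\vartheta(s):=(s^2+9)^{-1/4}\sin s$. It is $O(|s|^{-1/2})$, and so are its first two derivatives. Fix $\kappa>0$ with $\kappa|\vartheta|<1/2$ and $\kappa|\vartheta'|<1/2$ on $S$. Then $\Lambda(s):=s+i\kappa\vartheta(s)$ maps $S$ injectively into $\{|\Im s|<\pi\}$.

Consequently $F(Z):=e^{\Lambda(\log Z)}$ is injective on the closed right half-plane. It fixes $0$, $1$ and $\infty$, and satisfies $F(1/Z)=1/F(Z)$. Its derivative is nonzero and tends to $1$ at the origin. Put
$$
T(\eta):=\frac{\eta-1}{\eta+1},\qquad\Psi:=T^{-1}\circ F\circ T .
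$$
Then $\Psi$ maps $\{|\eta|>1\}$ onto the exterior of a Jordan domain $G$, and $\Psi'$ is continuous and nonzero up to $\TT$. In particular, \eqref{B} holds.

Write $\vartheta(\sigma\pm i\pi/2)=\alpha(\sigma)\pm i\beta(\sigma)$ for real $\sigma$. The two boundary curves of $\Lambda(S)$ are
$$
x=\sigma\mp\kappa\beta(\sigma),\qquad y=\pm\pi/2+\kappa\alpha(\sigma).
$$
On them $\sigma=x\pm\kappa\beta(x)+O(|x|^{-1})$. So the vertical section of $\Lambda(S)$ at $x$ has length
$$
\pi+2\kappa^2\alpha'(x)\beta(x)+O(|x|^{-3/2})=\pi+\kappa^2\sinh(\pi)\,\frac{\cos^2x}{|x|}+O(|x|^{-3/2}).
$$
The angular measure of $T(G)$ on the circle $|Z|=e^x$ is $2\pi$ minus this length. The integral of $\cos^2x/|x|$ diverges at $-\infty$. Hence Lemma \ref{Tsuji} shows that a Green function of $T(G)$ is $o(r)$ on $D(0,r)$ as $r\to0$. The same then holds for $G$ on $D(1,r)$.

If $\ff$ were Lipschitz, $D(1,r)$ would contain a point $\ff(z)$ with $1-|z|\gtrsim r$, where the Green function is $\gtrsim r$. So $\ff$ is not Lipschitz, and Theorem \ref{th2} gives $\tau(\overline G)=0$.
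\end{proof}

\section{Concluding remarks}

Theorem \ref{th1} answers Er\H od's question for all continua, but in potential theoretic terms. We have turned it into a condition on conformal maps only for Jordan domains satisfying \eqref{B}. This leaves out domains with outward corners, among them the convex polygons covered by Theorem \ref{thB}.

A description valid for all continua must look different from Theorem \ref{th2}. The class of curves in that theorem is preserved by M\"obius maps with pole off the curve, even by those which exchange its two sides. The property $\tau(K)>0$ alone is not M\"obius invariant. It fails for an interval, by Theorem \ref{thA}. It holds for an arc of the unit circle, where $\Re(zp'/p)=n/2$ away from the zeros.

\begin{problem}
Describe the Jordan domains with $\tau(K)>0$ in terms of their conformal maps, without assuming \eqref{B}.
\end{problem}

\end{document}
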